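\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}[corollary]{Lemma}
\newtheorem{proposition}[corollary]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[corollary]{Definition}

\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\title{Constructive Arboricity in Linear Time for Dense Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Constructive arboricity asks for a partition of the edges of a graph into as few forests as possible. We give a Las Vegas algorithm that solves this problem for every simple $n$-vertex graph in $O(n^2)$ expected time on a word RAM. For graphs with $m=\Theta(n^2)$ edges, this is linear and hence optimal. It improves the $n^{2+o(1)}$ bound of Gholami et al., and on dense graphs it also improves the $m\log^{O(1)}n$ bound that follows from their later reduction to minimum-cost flow.

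Our main tool solves polylogarithmically many unit-capacity flow problems, each a small modification of one simple digraph, in $O(n^2)$ total time. In particular, a maximum bipartite matching can be found in $O(n^2)$ expected time.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a simple graph $G=(V,E)$ with $n$ vertices and $m$ edges, and let $E_G(X)$ be the set of edges inside $X\subseteq V$. The \emph{arboricity} $a(G)$ is the least $k$ for which $E$ splits into $k$ forests. Nash-Williams~\cite{NW} proved that $k$ forests suffice exactly when no nonempty set $X$ is \emph{violating}, meaning that
\[
  |E_G(X)|>k(|X|-1).
\]
An orientation is \emph{$k$-out} if no outdegree exceeds $k$. The least $k$ for which one exists is the \emph{pseudoarboricity} $\rho(G)=\max_X\lceil |E_G(X)|/|X|\rceil$. In a simple graph, $a(G)$ equals $\rho(G)$ or $\rho(G)+1$; see \cite[Section~2]{GHJa}.

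Optimal forest partitions were first computed by matroid partition~\cite{Edm}, and for a long time the best bound was Gabow's $O(m^{3/2}\log(n^2/m))$~\cite{Gab}. Gholami, Hajiaghayi, JafariRaviz, Kaviani, Mohammadkhani, and Shahrezaei~\cite{GHJa} lowered it to $\min\{n^{2+o(1)},m^{4/3+o(1)}\}$. They delete a few vertices, partition the remaining graph, and put the vertices back with one minimum-cost flow each.

That bound has since been improved. The same authors~\cite{GHJb} obtained deterministic $m^{1+o(1)}$ time, even for multigraphs. Randomized $m^{1+o(1)}$ algorithms were given by Fleischmann, Saranurak, Wang, and Zhou~\cite{FSWZ} and, as both papers report, by Terao. The algorithm of~\cite{GHJb} solves minimum-cost flow problems with $O(m\log^4m)$ arcs in total. With the recent near-linear flow algorithm~\cite{NL}, it runs in $m\log^{O(1)}n$ time, which is the best previous bound that we know.

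There are two obstacles to linear time. The reduction loses logarithmic factors however fast its flows are. Moreover, we know of no earlier $O(n^2)$ algorithm for even one of the flow problems involved, such as computing $\rho(G)$. The dense flow algorithm of~\cite{BLL} takes $(m+n^{1.5})\log^{O(1)}n$ time, and the linear-time algorithm of~\cite{GT} only approximates the maximum density. We remove both obstacles for dense graphs.

\subsection{Main results}

\begin{theorem}[Constructive arboricity in quadratic time]\label{thm:main}
There is a Las Vegas algorithm that, given a simple graph $G$ with $n$ vertices, computes $a(G)$ and a partition of $E(G)$ into $a(G)$ forests in $O(n^2)$ expected time.
\end{theorem}

The output has size $m$, so the bound is optimal as a function of $n$. By peeling, we also get linear time whenever $a(G)=\Omega(\sqrt m)$.

\begin{corollary}\label{cor:peel}
For a simple graph with $m\ge1$ edges, an optimal forest partition can be computed in $O\bigl(n+m+(m/a(G))^2\bigr)$ expected time.
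\end{corollary}

We do not obtain $O(m)$ time at every density, and that question remains open. Unlike the algorithms of~\cite{GHJa,GHJb}, ours is randomized. It also relies on table lookup and fast rectangular matrix multiplication, so its constant factor is very large.

We keep the delete-and-reinsert outline of~\cite{GHJa} and replace each of its steps. On a dense graph, there are polylogarithmically many vertices to reinsert. An average reinsertion must therefore take less time than reading the graph. Two results make this possible.

\paragraph{\textsc{DenseFlow} Algorithm}
A digraph is \emph{simple} if it has no loops or parallel arcs. Fix a simple digraph $D$ on $n$ vertices. A \emph{query} describes a simple digraph with unit capacities by at most $n^{1.99}$ arc insertions and deletions applied to $D$. It also gives integer capacities to arcs from a new source $s$ to the vertices and from the vertices to a new sink $t$. The total source capacity $K_0$ must be at most $n^{1.9}$. The answer is an integral maximum $s$-$t$ flow that uses $O(n\sqrt{K_0})$ arcs.

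\begin{theorem}[Many flows in quadratic time]\label{thm:flow}
For every constant $C$, there is an algorithm that, given $D$, answers any sequence of $\log^Cn$ adaptively chosen queries. With probability at least $0.99$, all answers are correct and the total time, including preprocessing, is $O(n^2)$.
\end{theorem}

To our knowledge, the bound is new even for one query.

\begin{corollary}\label{cor:matching}
A maximum matching of a bipartite graph, and a maximum set of arc-disjoint paths between two vertices of a simple digraph, can be computed in $O(n^2)$ expected time.
\end{corollary}

To prove Theorem~\ref{thm:flow}, we follow the minimizers of a regularized cut problem. As in the method of Lee and Sidford~\cite{LS}, which underlies~\cite{BLL} (see also the streaming algorithm of~\cite{BSW}), the barrier has total weight nearly linear in $n$. We show that during a step of relative length $\eta$, all but roughly $\eta^2n^2$ arcs lie in groups of vertices that move almost rigidly. Each group can be replaced by a star. There are roughly $1/\eta$ steps, so the flow problems we solve have total size roughly $\eta n^2$.

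We still have to find the arcs outside the groups. Sampling shows that they are few, as in Clarkson's method~\cite{Cla}. Following Larsen and Williams~\cite{LW}, we remember which entries of the adjacency matrix have been inspected and use the polynomial method to list only new ones. We show how to do so in constant time per entry.

\paragraph{\textsc{Recolor} Algorithm}
Star insertion in~\cite{GHJa} uses a network with a node for each vertex and color, which we cannot afford to traverse repeatedly. We find the new orientation first, ignoring colors, and repair the colors afterwards. Write $o_c(v)$ for the number of edges of color $c$ directed out of $v$, and $x_+=\max\{x,0\}$.

\begin{theorem}[Recoloring]\label{thm:recolor}
Suppose a graph has a $k$-out orientation and a partition into $k$ forests, stored in dynamic trees. Let $\Psi=\sum_{v,c}(o_c(v)-1)_+$. With $O(\Psi\log n)$ dynamic-tree operations, we can change the orientation and the partition so that every color is still a forest, every vertex keeps its outdegree, and $o_c(v)\le1$ for all $v$ and $c$.
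\end{theorem}

The moves we use are related to the color-shifts of~\cite{GHJa} and the colored pebble game of Streinu and Theran~\cite{STh}. Dynamic trees are also used for exchanges between spanning trees in~\cite{FSWZ}.

\section{Preliminaries}

We work on a word RAM with $\Theta(\log n)$-bit words and unit-cost random words. We assume that $n$ is large and put $L=\lceil2\log_2n\rceil$. The notation $\tO$ hides a power of $L$ whose exponent is an \emph{absolute} constant, whereas the exponent in $L^{O(1)}$ may depend on other fixed constants. An event has \emph{high probability} if it fails with probability $n^{-\Omega(1)}$. We rely on only $L^{O(1)}$ such events. The \emph{grid} is $\omega\mathbb Z$, where $\omega=n^{-\Theta(1)}$ is a sufficiently small power of two. Real functions are evaluated to $O(\log n)$ bits, which suffices for all tolerances below.

\begin{proposition}[Minimum-cost flow \cite{NL}]\label{prop:mcf}
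In a network with $M\le n^{O(1)}$ arcs and integer data of magnitude $n^{O(1)}$, an integral minimum-cost flow can be found in $\tO(M)$ time with high probability.
\end{proposition}

Optimal integral node potentials are distances in the residual network, and take another $\tO(M)$ time~\cite{BNW}. With unit costs, the proposition gives an acyclic maximum flow.

\begin{proposition}[{\cite[Theorem~2]{GHJb}}]\label{prop:sparse}
Given a graph and $k\ge1$, one can find a partition into $k$ forests or a violating set by solving minimum-cost flow problems with polynomially bounded integer data and $O(m\log^3m)$ arcs in total, plus $O(n+m\log^3m)$ other work.
\end{proposition}

The next two lemmas are standard; the first follows Karger and Levine~\cite{KL}.

\begin{lemma}[Short flows]\label{lem:short}
Suppose the arcs inside $V$ have unit capacity and multiplicity at most two. An acyclic integral $s$-$t$ flow of value $K$ uses at most $3n\sqrt K$ of them.
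\end{lemma}
\begin{proof}
Order $V$ topologically along the flow. At most $K$ used arcs cross each prefix, so at most $n\sqrt K$ of them advance by more than $\sqrt K$ positions. At most $2n\sqrt K$ arcs advance by at most $\sqrt K$ positions.
\end{proof}

\begin{lemma}[Lowering outdegrees]\label{lem:lower}
Take an orientation of $G$ and integer bounds $g(v)$. Give each $v$ source capacity $(d^+(v)-g(v))_+$ and sink capacity $(g(v)-d^+(v))_+$, and reverse the arcs of an integral maximum flow. If the flow saturates the source, the new outdegrees are at most $g$. Otherwise some vertex exceeds its bound, and the set $X$ reachable from it satisfies $|E_G(X)|>\sum_{v\in X}g(v)$.
\end{lemma}
\begin{proof}
After the reversal, a vertex is above its bound exactly when its source arc is unsaturated, and below it exactly when its sink arc is unsaturated. By maximality, no vertex of $X$ is below its bound. Every arc with tail in $X$ lies inside $X$.
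\end{proof}

\begin{lemma}[Convex functions of differences]\label{lem:convex}
Let $g(x)=\sum_{j=1}^M g_j(x_{a_j}-x_{b_j})$, where $M\le n^{O(1)}$. Suppose each $g_j$ is convex on an interval with grid endpoints, its endpoints and slopes have magnitude $n^{O(1)}$, and it can be evaluated in $\tO(1)$ time. From a feasible grid point $x$, we can find in $\tO(M)$ time, with high probability, a feasible grid point $x'$ with
\[
  g(x')\le\tfrac12\bigl(g(x)+\min g\bigr)+n^{-5}.
\]
\end{lemma}
\begin{proof}
Interpolate each $g_j$ linearly between $O(L)$ breakpoints: its current argument, the points at offsets $\pm2^i\omega$ for $i\ge0$, and the ends of its interval. The interpolant is convex and at least $g_j$.

Suppose a minimizer of $g$ changes the argument of $g_j$ by $\Delta$. If $|\Delta|\ge2\omega$, the two breakpoints around offset $\Delta/2$ lie between offsets $0$ and $\Delta$. The interpolant at $\Delta/2$ is then below the chord of $g_j$ from $0$ to $\Delta$. For smaller $|\Delta|$, this holds up to an error $\omega n^{O(1)}$. So the midpoint between $x$ and the minimizer attains the required value in the interpolated problem.

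Round the slopes down to the grid, at a further error $\omega n^{O(1)}$. After scaling, the problem is the dual of an integer minimum-cost flow problem with $O(ML)$ arcs, and its optimal potentials give $x'$.
\end{proof}

A \emph{circuit} consists of NOT gates and of AND and OR gates with unbounded fan-in; its size is its number of wires. Equality and comparison of integers have constant-depth circuits of polynomial size. We prove the following lemma in Appendix~\ref{app:list}.

\begin{lemma}[Listing pairs]\label{lem:list}
Fix a constant $c$. Suppose every vertex has a label of $L^c$ bits, and a given circuit of depth $c$ and size $L^c$ decides from the labels of $a$ and $b$ whether $ab$ belongs to $\mathcal R\subseteq V\times V$. Then $\mathcal R$ can be listed in $O(|\mathcal R|+n^2/L^c)$ expected time.
\end{lemma}

\section{Maximum flows in dense digraphs}\label{sec:flow}

This section proves Theorem~\ref{thm:flow}. Until Section~\ref{sec:flowproof}, we fix a residual network of a query and a power of two $K$ with $1\le K\le n^{1.9}$. Its \emph{implicit} arcs form a subset $A$ of $D$ with a constant-time membership test. Its other $O(n^{1.99})$ arcs, including those at $s$ and $t$, are \emph{explicit} and are given in a list. Arcs inside $V$ have unit capacity and multiplicity at most two. We seek a sparse subnetwork that carries $K/16$ units of flow if the whole network carries $K$.

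\subsection{A regularized cut problem}

Select every ordered pair of vertices independently with probability $p=n^{-0.01}$, and let $S$ be the set of selected arcs of $A$. This takes $\tO(pn^2)$ time. Give each vertex $v$ two \emph{copies} $v^+$ and $v^-$, and regard a pair $ab$ as an undirected edge $a^+b^-$. Let $S(u)$ be the set of sampled arcs at the copy $u$.

Let $\delta$ be the power of two with $\sqrt K/(20n)<\delta\le\sqrt K/(10n)$. For $y\in[0,1]^{V\cup\{s,t\}}$, the \emph{slack} of $ab$ is
\[
  \tau_{ab}(y)=\delta+y_b-y_a .
\]
A \emph{point} is a pair $x=(y,\sigma)$, where $\sigma\in\mathbb R^S$ satisfies $\max\{\delta,\tau_e(y)\}\le\sigma_e\le2$. The points form a polytope. With $q=1+1/L$ and $\psi(\alpha)=\alpha_+^q$, define
\begin{align*}
  h(x)&=K(1-y_s+y_t)+\sum_{ab\text{ explicit}}\mathrm{cap}_{ab}\,(y_a-y_b)_+
        +\sum_{e\in S}\bigl(\sigma_e-\tau_e(y)\bigr),\\
  U(x)&=\sum_{e\in A}\psi\bigl(-\tau_e(y)\bigr),\\
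  B(x)&=\sum_{u}\ \sum_{d\in\{1,2,4,\dots,2^L\}}\ \min_{0<r\le4}
     \Bigl[\ln\frac4r+\frac1{dL}\sum_{e\in S(u)}\ln\bigl(1+(r/\sigma_e)^L\bigr)\Bigr].
\end{align*}
Here $u$ ranges over all copies. All three functions are nonnegative, and only $U$ involves the unsampled implicit arcs. The term $(u,d)$ of $B$ acts like a logarithmic barrier on the $d$ smallest slacks at $u$. If $r_{u,d}$ attains its minimum, define the \emph{weights} at $x$ by
\[
  w_e^{u,d}=\frac1d\cdot\frac1{1+(\sigma_e/r_{u,d})^L},
  \qquad w_e=\sum_{u\in e}\sum_d w_e^{u,d}.
\]
They can be computed by bisection in $\tO(|S|+n)$ time.

\begin{lemma}[Weights]\label{lem:weights}
The function $B$ is convex and $B=O(nL^2)$. The weights satisfy $\sum_ew_e=O(nL)$ and $w_e\ge2^{-L-1}$. If $w_e<1/(2d)$ for a power of two $d\ge1$, then each end $u$ of $e$ satisfies
\begin{equation}\label{eq:active}
  \sum_{e'\in S(u):\ \sigma_{e'}\le2\sigma_e}\min\{w_{e'},1/d\}\ge1-1/n.
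\end{equation}
\end{lemma}
\begin{proof}
Each bracket is jointly convex in $(\ln r,\sigma)$, so its minimum over $r$ is convex in $\sigma$. The choice $r=\delta/2$ bounds it by $O(L)$. Its derivative in $\ln r$ at $r_{u,d}$ is $\sum_ew_e^{u,d}-1$. Hence $\sum_ew_e^{u,d}\le1$, with equality unless $r_{u,d}=4$. For $d=2^L>n$ equality is impossible, so $r_{u,d}=4$ and $w_e^{u,d}\ge2^{-L-1}$.

Suppose $w_e<1/(2d)$. Then $d<2^L$ and $r_{u,d}<\sigma_e\le2$, so the weights $w^{u,d}_{e'}$ sum to one. Those with $\sigma_{e'}>2\sigma_e$ sum to at most $n2^{-L}\le1/n$. Finally, $w_{e'}^{u,d}\le\min\{w_{e'},1/d\}$.
\end{proof}

Choose $\mu=\Theta(K/(nL^2))$ so that $\mu B\le K/100$ everywhere. For $\lambda\ge0$, put
\[
  f_\lambda=h+\mu B+\lambda U,\qquad \gap_\lambda(x)=f_\lambda(x)-\min f_\lambda .
\]
The point with $y=0$ and $\sigma=\delta$ shows that $\min f_\lambda\le2K$.

Given points $x$ and $x'$, write $\sigma'_e=(1+\beta_e)\sigma_e$. Using the weights at $x$, define
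\[
  \widehat B_x(x')=B(x)+\sum_{e\in S}w_e\,\frac{(1+\beta_e)^{-L}-1}{L},
  \qquad \theta=\frac1{200L^2}.
\]

\begin{lemma}[A separable upper bound]\label{lem:major}
We have $B\le\widehat B_x$, and
\[
  \widehat B_x\bigl(x+\theta(x'-x)\bigr)\le(1-\theta)B(x)+\theta B(x')
   -\frac\theta8\sum_{e\in S}w_e\min\{1,\beta_e^2\}.
\]
\end{lemma}
\begin{proof}
For the first claim, keep every $r_{u,d}$ fixed and bound $\ln(1+\cdot)$ by its tangent. The function $B$ is also convex in the variables $\ln\sigma_e$, with gradient $-w$ at $x$. Thus $B(x')\ge B(x)-\sum_ew_e\ln(1+\beta_e)$. It remains to show, for $0<1+\beta\le2/\delta\le40n$, that
\[
  \frac{(1+\theta\beta)^{-L}-1}{L}\le-\theta\ln(1+\beta)-\frac\theta8\min\{1,\beta^2\}.
\]
If $\beta\le2L$, Taylor's theorem bounds the left side by
$-\theta\beta+2L\theta^2\beta^2\le-\theta\beta+\frac\theta8\min\{|\beta|,\beta^2\}$.
Now use $\beta-\ln(1+\beta)\ge\frac14\min\{|\beta|,\beta^2\}$. If $\beta>2L$, the left side is at most $-1/(101L)$ and the right side is at least $-\theta L=-1/(200L)$.
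\end{proof}

The gap grows only quadratically in a change of $\lambda$. This is one of two places where we use $q>1$.

\begin{lemma}[Changing $\lambda$]\label{lem:path}
For $\lambda>0$, $0\le\eta\le1/2$, and every point $x$,
\[
  \gap_{(1+\eta)\lambda}(x)\le2\gap_\lambda(x)+16L\eta^2K.
\]
\end{lemma}
\begin{proof}
Let $\lambda_1=(1-\eta)\lambda$ and $\lambda_2=(1+\eta)\lambda$. Let $x_i$ minimize $f_{\lambda_i}$, and put $U_i=U(x_i)$. Since $f_\lambda(x)$ is affine in $\lambda$ and $2\min f_\lambda\le f_\lambda(x_1)+f_\lambda(x_2)$,
\[
  \gap_{\lambda_1}(x)+\gap_{\lambda_2}(x)\le2\gap_\lambda(x)+\eta\lambda(U_1-U_2).
\]
We may assume $U_1>U_2$. The functions $g=h+\mu B$ and $N=U^{1/q}$ are convex; write $g_i$ and $N_i$ for their values at $x_i$. On the segment from $x_1$ to $x_2$, bound both by their chords. Optimality at the two ends then gives
\[
  q\lambda_1N_1^{q-1}(N_1-N_2)\le g_2-g_1\le q\lambda_2N_2^{q-1}(N_1-N_2).
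\]
Hence $U_2\ge(\lambda_1/\lambda_2)^{L+1}U_1\ge(1-4L\eta)U_1$. Also $\lambda U_1\le2\lambda_1U_1\le4K$, and the lemma follows.
\end{proof}

\subsection{Covering most arcs by rigid groups}

Let $\gamma\le1/8$. Call two points \emph{$\gamma$-close} if both have $\gap_\lambda\le\gamma K$ for the same $\lambda$. For such points $x$ and $x'$, apply Lemma~\ref{lem:major} and compare $f_\lambda(x+\theta(x'-x))$ with $\min f_\lambda$. We obtain
\begin{equation}\label{eq:close}
  \sum_{e\in S}w_e\min\{1,\beta_e^2\}\le\frac{8\gamma K}{\mu\theta}=\tO(\gamma n),
  \qquad h(x),\,h(x')\le3K.
\end{equation}
For a copy $u$, we write $y_u$ for the coordinate of its vertex.

\begin{definition}[Layer]\label{def:layer}
A \emph{layer} for $(x,\gamma)$ consists of a scale $\ell\ge\delta$, a number $z$, disjoint \emph{groups} of copies, a number $\hat d_u\ge10Lz$ for each copy in a group, and a set of \emph{covered} pairs. They must satisfy the following conditions.
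\begin{enumerate}
\item[(C1)] If $ab$ is covered, then $a^+$ and $b^-$ share a group and $\ell/2<\tau_{ab}(y)\le\ell$.
\item[(C2)] Each copy $u$ in a group meets between $\hat d_u-3z$ and $\hat d_u$ covered arcs of $A$.
\item[(C3)] For every $x'$ that is $\gamma$-close to $x$, we can remove at most $z$ copies in total so that, within each group, the remaining values $y'_u-y_u$ differ by at most $\ell/16$.
\end{enumerate}
\end{definition}

We call the copies removed in (C3) the \emph{strays} of $x'$. Given $x'$, a smallest set of strays is found by sorting each group.

\begin{lemma}[Cover]\label{lem:cover}
Let $x$ be a grid point with $h(x)\le3K$, which may depend on $S$, and let $L^{-O(1)}\le\gamma\le1/8$. Let $\mathcal R_0$ be a set of pairs with an $\tO(1)$-time membership test. With high probability, in $\tO(n^{1.99})$ time we can construct $O(L^3)$ layers for $(x,\gamma)$ with $z=\tO(\gamma n)$. They cover disjoint subsets of $\mathcal R_0$ and leave only $\tO(\gamma n^2)$ arcs of $A\cap\mathcal R_0$ uncovered. For a pair in $\mathcal R_0$, a constant-depth circuit of size $\tO(1)$ determines its covering layer, if any, from vertex labels of $\tO(1)$ bits.
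\end{lemma}
\begin{proof}
Let $T$ be the adjacency matrix, on the $2n$ copies, of all selected pairs. We use three properties that hold with high probability. First, every copy meets at most $2pn$ selected pairs. Second, $\|T-\mathbb ET\|=O(\sqrt n)$, by the usual spectral norm bound for independent bounded entries. Third,
\begin{equation}\label{eq:occam}
  |A\cap\mathcal R|\le2|S\cap\mathcal R|/p+\tO(n/p)
\end{equation}
holds simultaneously for all $\mathcal R$ in any fixed family of $2^{\tO(n)}$ sets of pairs, by a Chernoff bound and a union bound.

Perform Steps 1--4 for all powers of two $\ell\in[\delta,2]$ and $d\in[\gamma pn,2^L]$.

\emph{Step 1: a weighted graph.}
Take the sampled arcs with $\sigma_e\le4\ell$, as edges between copies, with weights $c_e=\min\{w_e,1/d\}$. Call a copy \emph{active} if its weighted degree in this graph is at least $1/2$. Delete the edges with no active end. Then repeatedly delete an active copy of current degree below $1/8$ or an inactive copy of current degree below $\gamma$. Let $\Gamma$ be the remaining graph, and let $c_u$ be the degree of $u$ in it.

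Suppose $j$ active copies are deleted. The deletions of copies remove weight at most $j/8+2\gamma n$. Each of the $j$ copies had already lost weight at least $3/8$ through deletions of its neighbors. So $3j/8\le j/8+2\gamma n$, that is, $j\le8\gamma n$.

\emph{Step 2: most edges have small resistance.}
Let $M(u,v)=c_{uv}/c_u$ be the transition matrix of $\Gamma$, and let $\mathcal L$ be its Laplacian. Let $\pi_u=M^2(u,\cdot)$. For copies in one component, define
\[
  \res(u,v)=(\pi_u-\pi_v)^{\mathsf T}\mathcal L^+(\pi_u-\pi_v).
\]
Take eigenvectors $\varphi_i$ of $M$, orthonormal with respect to the degrees, with eigenvalues $\nu_i\in[-1,1]$. Then
\[
  \res(u,v)=\sum_{\nu_i<1}\frac{\nu_i^4\,(\varphi_i(u)-\varphi_i(v))^2}{1-\nu_i},
  \qquad
  \sum_{uv\in\Gamma}c_{uv}(\varphi_i(u)-\varphi_i(v))^2=1-\nu_i .
\]
Consequently $\sum_{uv}c_{uv}\res(u,v)\le\tr M^4$.

In $\tr M^j=\sum_{u,v}M(u,v)M^{j-1}(v,u)$, the summand is symmetric in $u$ and $v$. Every edge has an active end $u$, for which $M(u,v)\le8/d$. Therefore
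\[
  \tr M^j\le\frac{16}d\sum_{v,u}T(v,u)\,M^{j-1}(v,u).
\]
For $j=2$ this gives $\tr M^2\le32n/d$. The degrees lie in $[\gamma,n/d]$, and conjugation by their square roots makes $M$ symmetric. So the nuclear norm of $M^3$ is at most
\[
  \sqrt{n/(d\gamma)}\sum_i|\nu_i|^3\le\sqrt{n/(d\gamma)}\cdot32n/d\le n^{0.02}.
\]
Now take $j=4$ and split $T$ into $\mathbb ET$, whose entries are at most $p$, and $T-\mathbb ET$. This yields
\begin{equation}\label{eq:res}
  \sum_{uv\in\Gamma}c_{uv}\res(u,v)\le\frac{16}d\bigl(2pn+O(n^{0.52})\bigr)=O(pn/d).
\end{equation}

\emph{Step 3: displacements have small energy.}
Let $x'$ be $\gamma$-close to $x$, and put $\Delta=y'-y$. The Gaussian kernel is positive semidefinite, so there are unit vectors $g_u$ with $\langle g_u,g_v\rangle=\exp(-(\Delta_u-\Delta_v)^2/\ell^2)$. The squared distance $\|g_u-g_v\|^2$ lies between $\min\{1,(\Delta_u-\Delta_v)^2/\ell^2\}$ and twice that value. For an edge $e=uv$ of $\Gamma$,
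\[
  |\Delta_u-\Delta_v|=|\tau_e(y')-\tau_e(y)|
  \le4\ell|\beta_e|+(\sigma_e-\tau_e(y))+(\sigma'_e-\tau_e(y')).
\]
Summed over $e$, the last two terms give at most $6K$. Since $\ell\ge\delta$ and $c_e\le1/d$, \eqref{eq:close} implies
\[
  \sum_{uv\in\Gamma}c_{uv}\|g_u-g_v\|^2\le\tO(\gamma n)+O\Bigl(\frac K{\delta d}\Bigr).
\]
The last term is $O(n^{0.96}/\gamma)=o(\gamma n)$. We can therefore fix a number $Z$, independent of $x'$, with $\gamma n\le Z=\tO(\gamma n)$, that bounds this sum.

Let $\bar g=M^2g$. The inequality $(1-\nu^2)^2\le2(1-\nu)$ on $[-1,1]$ and the Cauchy--Schwarz inequality give, respectively,
\begin{equation}\label{eq:energy}
  \sum_uc_u\|g_u-\bar g_u\|^2\le2Z,\qquad \|\bar g_u-\bar g_v\|^2\le Z\res(u,v).
\end{equation}

\emph{Step 4: groups.}
We apply the sketch of Spielman and Srivastava~\cite{SS} to the vectors $\pi_u$. A random projection, $O(L)$ Laplacian solves, and two applications of $M$ give each copy a vector in $\mathbb R^J$, where $J=O(L)$. Within a component, squared distances approximate $\res$ to a factor of two, up to an additive $n^{-3}$. This takes $\tO(|S|+n)$ time.

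Let $R_0=c'/(L^2Z)$ for a small constant $c'>0$. Partition $\mathbb R^J$ into randomly shifted cubes of side $4\sqrt{JR_0}$. A group consists of the active copies that share a component and a cube. Two active copies with $\res\le R_0$ share a group with probability at least $1/2$. We make $O(L)$ independent partitions, each giving a layer of scale $\ell$. With high probability, every such pair shares a group in one of them.

Within a group, $\res=O(L^2R_0)$. For small $c'$, \eqref{eq:energy} then gives $\|\bar g_u-\bar g_v\|\le0.01$. It also shows that all but $z=160000Z$ active copies of $\Gamma$ have $\|g_u-\bar g_u\|\le0.01$. Two such copies in one group satisfy $|\Delta_u-\Delta_v|\le0.03\ell$. This proves (C3).

\emph{Step 5: few arcs are missed.}
Say that a pair \emph{fits} a layer if it meets the two requirements in (C1). We first count the sampled arcs that fit no layer. At most $6K/\delta=O(n^{1.95})$ have $\sigma_e-\tau_e\ge\delta/2$. At most $\tO(\gamma pn^2)$ have $w_e\ge1/(4\gamma pn)$.

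Every other sampled arc $e$ determines one of our choices $(\ell,d)$ by
\[
  \ell/2<\tau_e\le\ell,\qquad 1/(4d)\le w_e<1/(2d).
\]
Here $\sigma_e\le2\ell$, so both ends of $e$ are active by \eqref{eq:active}. For each $(\ell,d)$, at most $16\gamma pn^2$ such arcs lose an end in Step~1. The others have $c_e\ge1/(4d)$. By \eqref{eq:res}, only $O(pn/R_0)=\tO(\gamma pn^2)$ of them have resistance above $R_0$, and the rest fit a layer.

Thus $\tO(\gamma pn^2)$ sampled arcs fit no layer. The set of pairs that fit no layer is determined by $y$ and the groups, hence by $\tO(n)$ bits. By \eqref{eq:occam}, it contains $\tO(\gamma n^2)$ arcs of $A$.

\emph{Step 6: degrees.}
Assign each pair of $\mathcal R_0$ to the first layer it fits. In each layer, repeat the following round. For every remaining copy, estimate within $\pm z$ the number of assigned arcs of $A$ joining it to remaining copies, using $O(L/\gamma^2)$ fresh random pairs. Then remove from the groups all copies whose estimate is below $10Lz$. Stop after a round that removes at most $z$ copies. There are $O(1/\gamma)$ rounds, so this takes $nL^{O(1)}$ time.

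A layer covers the assigned pairs whose ends both remain. Let $\hat d_u$ be the last estimate plus $z$. Then (C2) holds, and shrinking the groups preserves (C3). Each layer loses $O(nLz)=\tO(\gamma n^2)$ arcs. Finally, coverage is a constant-depth combination of integer comparisons, equalities of group names, and removal flags.
\end{proof}

\subsection{One descent step}

Fix $\lambda$, a minimizer $x^*$ of $f_\lambda$, and a current grid point $x$. Suppose we have $\tO(1)$ layers that cover disjoint sets of pairs. They may have been built for different pairs $(x^0,\gamma)$. We call them \emph{valid} if, for each layer, both $x$ and $x^*$ are $\gamma$-close to $x^0$.

An arc of $A$ is \emph{hidden} if some layer covers it and neither end is a stray of $x$ in that layer. All other arcs of $A$ are \emph{exposed}. By (C1) and (C3), a hidden arc in a layer of scale $\ell$ satisfies
\begin{equation}\label{eq:hidden}
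  2\ell/5\le\tau_e(y)\le17\ell/16 .
\end{equation}

\begin{lemma}[Descent]\label{lem:step}
Let $\lambda\le2$. Given valid layers and the set $X$ of exposed arcs, in $\tO(|X|+n^{1.99})$ time we can find, with high probability, a grid point $x'$ with
\[
  \gap_\lambda(x')\le(1-\theta/2)\gap_\lambda(x)+n^{-5}.
\]
For $\lambda=0$, neither the layers nor $X$ are needed.
\end{lemma}
\begin{proof}
Give each group of each layer a new variable $\xi\in[-1,1]$. For a displacement $\Delta$ of $y$, define
\begin{align*}
  \widehat U(\Delta,\xi)={}&\sum_{e\in X}\psi\bigl(-\tau_e(y+\Delta)\bigr)\\
  &+2^{q-1}\sum_{\text{groups}}\Bigl[\sum_{a^+}\hat d_{a^+}\,\psi(\Delta_a-\xi-\ell/5)
    +\sum_{b^-}\hat d_{b^-}\,\psi(\xi-\Delta_b-\ell/5)\Bigr].
\end{align*}
The inner sums range over the copies of the group that are not strays of $x$. For a hidden arc $ab$, \eqref{eq:hidden} gives
\[
  -\tau_{ab}(y+\Delta)\le(\Delta_a-\xi-\ell/5)+(\xi-\Delta_b-\ell/5).
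\]
Since $\psi(\alpha+\alpha')\le2^{q-1}(\psi(\alpha)+\psi(\alpha'))$, condition (C2) shows that $\widehat U(\Delta,\xi)$ is at least the value of $U$ at $y+\Delta$. Also $\widehat U(0,0)=U(x)$.

Let $\Delta^*=y^*-y$. We claim that, for a suitable $\xi$,
\begin{equation}\label{eq:model}
  \widehat U(\theta\Delta^*,\xi)\le(1-\theta)U(x)+\theta U(x^*).
\end{equation}
Convexity handles the exposed arcs. It remains to bound the group terms by $\theta$ times the contribution of the hidden arcs to $U(x^*)$.

Call a copy in a group \emph{typical} if it is a stray of neither $x$ nor $x^*$. Choose $\xi^*\in[-1,1]$ within $\ell/8$ of $\Delta^*_u$ for all typical copies $u$ of the group, and set $\xi=\theta\xi^*$. Typical copies then contribute zero. Any other copy $a^+$ in the sum has at least $\hat d_{a^+}-5z\ge(1-\frac1{2L})\hat d_{a^+}$ hidden arcs to typical copies $b^-$. Each of these arcs has $-\tau_{ab}(y^*)\ge\Delta^*_a-\xi^*-2\ell$, and hence
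\[
  \psi(\theta\Delta^*_a-\xi-\ell/5)
  =\theta^q\,\psi\Bigl(\Delta^*_a-\xi^*-\frac{\ell}{5\theta}\Bigr)
  \le\theta^q\,\psi\bigl(-\tau_{ab}(y^*)\bigr).
\]
Charge the term of $a^+$ evenly to these arcs, and treat head copies symmetrically. A charged arc has exactly one typical end, so it is charged once. Its charge is at most its contribution to $U(x^*)$ times
\[
  \frac{2^{q-1}\theta^q}{1-1/(2L)}=\theta\,\frac{(2\theta)^{1/L}}{1-1/(2L)}\le\theta .
\]
This proves \eqref{eq:model}.

The function $\widehat f=h+\mu\widehat B_x+\lambda\widehat U$ bounds $f_\lambda$ from above and equals it at $x$ when $\xi=0$. Restrict each new value $\sigma'_e$ to be at least $(1-\theta)\sigma_e$, rounded down to the grid. This keeps $x+\theta(x^*-x)$ feasible and makes all slopes polynomially bounded. By Lemma~\ref{lem:major} and \eqref{eq:model},
\[
  \min\widehat f\le f_\lambda(x)-\theta\gap_\lambda(x).
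\]
Replace the variable $\sigma'_{ab}$ by $\delta+y'_b-\sigma'_{ab}$, and add a variable fixed at zero. Every term and constraint now involves a difference of two variables. Lemma~\ref{lem:convex} gives $x'$.
\end{proof}

\subsection{Finding a sparse subnetwork}

Let $P$ be a sufficiently large constant power of $L$. A \emph{phase} is one run of the following procedure.
\begin{enumerate}
\item Draw $S$. From $y=0$ and $\sigma=\delta$, take $O(L^3)$ descent steps for $f_0$. Call the result $x_0$, and set $\lambda_0=n^{-6}$.
\item For $i=1,2,\dots$, set $\lambda_i=(1+P^{-3})\lambda_{i-1}$ and perform the following \emph{stage}. Stop after the first stage with $\lambda_i\ge1$. The stages are divided into \emph{epochs} of $P$ consecutive stages.
\begin{enumerate}
\item If an epoch begins, build a new \emph{coarse cover} by Lemma~\ref{lem:cover} at $x_{i-1}$, with $\gamma_1=65LP^{-4}$ and $\mathcal R_0=V\times V$.
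\item Build a \emph{fine cover} at $x_{i-1}$ with $\gamma_2=17LP^{-6}$, where $\mathcal R_0$ consists of the pairs missed by the coarse cover.
\item List the arcs of $A$ missed by both covers.
\item Using both covers, take $O(L^3)$ descent steps for $f_{\lambda_i}$ to obtain $x_i$.
\end{enumerate}
\item Return the network $H$ of all explicit arcs, sampled arcs, and arcs exposed at the final point.
\end{enumerate}
The coarse cover is there to make step 2(c) fast, as we explain in Section~\ref{sec:flowproof}.

\begin{lemma}[One phase]\label{lem:phase}
With high probability, a phase takes $\tO(n^2/P)$ time apart from step 2(c), and $H$ has $\tO(n^2/P^4)$ arcs. If the residual network has a flow of value $K$, then $H$ has a flow of value at least $K/16$.
\end{lemma}
\begin{proof}
We show by induction that $\gap_{\lambda_i}(x_i)\le n^{-3}$. Step~1 gives $\gap_0(x_0)\le n^{-4}$, and $U\le n^2$, so this holds for $i=0$. In stage $i$, Lemma~\ref{lem:path} gives $\gap_{\lambda_i}(x_{i-1})\le\gamma_2K$. Applied with $\eta\le2P^{-2}$, it gives $\gap_{\lambda_i}\le\gamma_1K$ at the point where the coarse cover was built. Both covers are therefore valid at every point with $\gap_{\lambda_i}\le\gamma_2K$. A descent step preserves this bound, and $O(L^3)$ steps reduce the gap to $n^{-3}$.

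There are $O(LP^3)$ stages. In each descent step, the exposed arcs are the $\tO(n^2/P^6)$ arcs listed in step 2(c), together with some arcs at the $\tO(n/P^4)$ strays. We find the latter by scanning the rows and columns of the strays. So a step takes $\tO(n^2/P^4)$ time, which proves the time and size bounds.

Let $x$ and $\lambda\in[1,2]$ be the final values. Suppose there is a flow of value $K$, and take it integral and acyclic. Summing $y_a-y_b$ along its paths gives $K(y_s-y_t)$. For an arc of $A$, we have $y_a-y_b\le\delta+2\psi(-\tau_{ab})+n^{-2}$, because $\alpha^{1/L}\ge1/2$ for $\alpha\ge n^{-2}$. Lemma~\ref{lem:short} now yields
\[
  K\le h(x)+2U(x)+3n\sqrt K(\delta+n^{-2})\le2f_\lambda(x)+K/2.
\]
Thus $f_\lambda(x)\ge K/4$.

Let $f^H$ be $f_\lambda$ with the terms of the hidden arcs omitted from $U$, and let $x'$ be any point. By \eqref{eq:hidden}, $f^H$ and $f_\lambda$ agree at $x$ and at $x+\frac\delta5(x'-x)$. Convexity gives
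\[
  f_\lambda(x)-n^{-3}\le(1-\delta/5)f_\lambda(x)+(\delta/5)f^H(x'),
\]
so $f^H(x')\ge K/4-5n^{-3}/\delta\ge0.24K$.

Now let $y'$ indicate the source side of a minimum cut of $H$, of capacity $\kappa$, and let $\sigma'_e=\max\{\delta,\tau_e(y')\}$. Then $f^H(x')\le3\kappa+K/100$. Hence $\kappa\ge K/16$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flow}}\label{sec:flowproof}

\begin{proof}
We store the adjacency matrix of $D$. To answer a query with $K_0\ge1$, start with the zero flow and let $K$ run down through the powers of two not exceeding $K_0$. For each $K$, run $16$ phases, and after each phase augment by an acyclic integral maximum flow of $H$. By Lemma~\ref{lem:phase}, these phases bring the residual flow value from below $2K$ to below $K$. So the final flow is maximum. By Lemma~\ref{lem:short}, the augmentations use $O(n\sqrt{K_0})=O(n^{1.95})$ arcs altogether.

In each phase, $A$ consists of the arcs of $D$ that are present in the query and carry no flow. Thus $D\setminus A$ and the set of explicit arcs have size $O(n^{1.99})$. We flag $D\setminus A$ in the matrix and clear the flags afterwards. All queries together use $\Pi=O(L^{C+1})$ phases.

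It remains to implement step 2(c). The \emph{region} of a stage is the set of pairs missed by both covers. It may contain many pairs, but it contains only $\tO(n^2/P^6)$ arcs of $D$. A pair is \emph{seen} if it lies in the region of an earlier stage, of any phase and any query. We keep a list $Y$ of all seen arcs of $D$, so $|Y|=\tO(\Pi n^2/P^3)$.

When an epoch begins, we scan $Y$ and copy into a list $Y'$ the arcs of $A$ missed by the coarse cover. In each stage, we list the unseen pairs of the region and look each one up in the matrix. We append the arcs of $D$ among them to $Y$, and the arcs of $A$ to $Y'$. Now $Y'$ contains every arc of $A$ in the region, and one scan of $Y'$ completes step 2(c). The coarse cover misses every arc of $Y'$, so $|Y'|=\tO(n^2/P^4)$. The scans of $Y$ and $Y'$ take total time
\[
  \tO\bigl(\Pi P^2\cdot\Pi n^2/P^3+\Pi P^3\cdot n^2/P^4\bigr)=\tO(\Pi^2n^2/P).
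\]
The exponent hidden here does not depend on $P$. We choose $P$ so that this time, and the other work of all phases, is $O(n^2)$.

There are $Q=L^{O(1)}$ stages in total. The unseen part of a region is one region minus at most $Q$ others, so it has a constant-depth circuit of size $L^{O(1)}$. Apply Lemma~\ref{lem:list} with $c$ so large that also $L^c\ge Q$. Each stage costs $O(n^2/Q)$ expected time plus $O(1)$ per listed pair, and no pair is listed twice. The total is $O(n^2)$ in expectation. Markov's inequality completes the proof.
\end{proof}

\section{Recoloring}\label{sec:recolor}

We store each color in link-cut trees~\cite{ST} and Euler-tour trees~\cite{HK}. They support the following \emph{dynamic-tree operations} in $\tO(1)$ amortized time: link, cut, and test connectivity; find the $i$th vertex of a path; reverse a directed path; mark or unmark the vertices of a path; count the marked vertices or the forward arcs on a path; and find a flagged vertex in a tree. Each operation names $O(1)$ vertices in one color.

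Call $v$ \emph{free} in color $c$ if $o_c(v)=0$, and \emph{crowded} in $c$ if $o_c(v)\ge2$. Since the orientation is $k$-out, a vertex crowded in one color is free in another. In a tree of color $c$, the numbers $1-o_c(v)$ sum to one. Thus the tree has a free vertex. It has exactly one if and only if it has no crowded vertex, and then all its arcs point toward the free vertex.

We keep the numbers $o_c(v)$, the list of crowded pairs $(v,c)$, and each vertex's list of free colors. Free vertices are flagged in the trees. Reversing a directed path changes these records only at its ends.

\begin{proof}[Proof of Theorem~\ref{thm:recolor}]
A \emph{segment} is a directed path of one color from a vertex crowded in that color to a vertex free in it. Reversing a segment lowers $\Psi$ by one. We maintain a stack of segments $Q_1,\dots,Q_j$, where $Q_i$ has color $c_i$ and runs from $u_i$ to $u_{i-1}$. Stack segments of the same color are vertex-disjoint, and their vertices are marked in that color.

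While $\Psi>0$, we do the following. If the stack is empty, choose a tree with a crowded vertex, let $c$ be its color, and let $u_0$ be a free vertex in it. Otherwise choose a color $c$ in which $u_j$ is free. Let $T$ be the tree of color $c$ containing $u_j$.

\emph{Case 1: $T$ has another free vertex $v$.}
Along the path from $u_j$ to $v$, the first arc points backward and the last points forward. Let $x$ be the first vertex that is marked in color $c$ or whose next arc points forward. The part between $x$ and $u_j$ is directed toward $u_j$.

If $x$ is unmarked, it is crowded in $c$, and we push this part as a new segment. Otherwise $x$ lies on a segment $Q_i$ of color $c$. Here $i<j$, because $u_j$ is crowded in $c_j$ and free in $c$. Follow $Q_i$ from $u_i$ to $x$ and continue to $u_j$. This is a segment $Q'$, disjoint from the other stack segments of color $c$. The segments $Q',Q_j,\dots,Q_{i+1}$ form a closed directed trail. Reverse it and pop $Q_i,\dots,Q_j$. Outdegrees are unchanged, and $\Psi$ falls by the number of popped segments.

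\emph{Case 2: $u_j$ is the only free vertex of $T$.}
Then the stack is nonempty, $T$ points toward $u_j$, and $T$ contains no segment. If $u_{j-1}\in T$, put $x=u_{j-1}$. Otherwise, binary search finds an arc $x\to x'$ of $Q_j$ with $x\in T$ and $x'\notin T$. Reverse the closed trail that follows $Q_j$ from $u_j$ to $x$ and returns through $T$; it is empty if $x=u_j$. In the second situation, also give $x\to x'$ color $c$. This arc joins two different trees, so every color remains a forest.

At $u_j$, the number $o_{c_j}$ falls by one and $o_c$ becomes one. If $x=u_{j-1}$, then $o_{c_j}(x)$ becomes one and $o_c(x)$ becomes zero. No other number changes. Thus outdegrees are unchanged and $\Psi$ falls by one. Pop $Q_j$.

In both cases, the paths left on the stack are untouched and are still segments. Each iteration pushes or pops a segment, and each pop lowers $\Psi$. The stack never holds more segments than the current value of $\Psi$. Hence there are at most $2\Psi$ iterations, for the initial value of $\Psi$. Each uses $O(\log n)$ operations, including the binary search for $x$.
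\end{proof}

\section{The full algorithm}

We need two more linear-time routines: one for an optimal orientation, and one for the forests into which the deleted vertices are reinserted.

\subsection{Computing a minimum orientation}

Theorem~\ref{thm:flow} requires a small source capacity, so we start from a nearly optimal orientation. We get it from a sampled version of the Frank--Wolfe iteration for dense subgraphs~\cite{DCS}.

\begin{lemma}\label{lem:orient}
For a simple graph with at least one edge, in $O(n^2)$ time and with probability at least $0.98$, we can compute $\rho=\rho(G)$, a $\rho$-out orientation, and a set $X$ with $|E_G(X)|>(\rho-1)|X|$.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be the convex hull of the outdegree vectors of all orientations, and let $b^*$ be its point of least Euclidean norm. Consider the set $W$ of vertices where $b^*$ is largest. In a fractional orientation realizing $b^*$, no edge points out of $W$ even partly, since otherwise we could decrease the norm. So $\max_vb^*_v=|E_G(W)|/|W|\le\rho$.

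Put $T=\lceil n^{1/4}\rceil$ and $u_0=0$. For $i=1,\dots,T$, let $\mathcal O_i$ direct each edge out of the end with smaller $u_{i-1}$, breaking ties by index. Its outdegree vector $b_i$ minimizes $\langle u_{i-1},\cdot\rangle$ over $\mathcal B$. We do not build $\mathcal O_i$. Instead we sample $O(T^2L)$ pairs per vertex to get $\tilde b_i$ with $\|\tilde b_i-b_i\|_\infty\le n/T$, and set $u_i=u_{i-1}+\tilde b_i$. This takes $\tO(n^{7/4})$ time in total.

Let $e_i=\sum_{j\le i}(b_j-b^*)$. The vector $e_{i-1}$ differs from $u_{i-1}-(i-1)b^*$ by at most $n$ in each coordinate. Also $\langle u_{i-1},b_i-b^*\rangle\le0$ and $\langle b^*,b_i-b^*\rangle\ge0$. Hence $\langle e_{i-1},b_i-b^*\rangle\le n^3$. It follows that $\|e_T\|_2^2\le3Tn^3$, so $\|e_T/T\|_1=O(n^{15/8})$.

Now orient each edge as in an independently and uniformly chosen $\mathcal O_i$. By a Chernoff bound at each vertex,
\[
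  \sum_v(d^+(v)-\rho)_+\le\|d^+-b^*\|_1=O(n^{15/8})
\]
with high probability. Use this orientation as $D$ in Theorem~\ref{thm:flow}, and binary search for $\rho$ by Lemma~\ref{lem:lower}. A candidate whose source capacity exceeds $n^{1.9}$ is below $\rho-1$ and is rejected without a query. The flow for $\rho$ gives the orientation, and the flow for $\rho-1$ gives $X$ after one graph search.
\end{proof}

\subsection{Constructing forests with few inner vertices}

We direct rooted forests toward their roots. A pair $(v,c)$ is \emph{inner} if an arc of color $c$ enters $v$. As in~\cite[Section~3]{GHJa}, we first form pseudoforests whose cycles are bounded by a harmonic sum. We also arrange that almost all vertices are leaves.

\begin{lemma}\label{lem:initial}
Given a $k$-out orientation with $n/L^{O(1)}\le k\le n$, in $O(n^2)$ time and with high probability we can find a set $R$ of $L^{O(1)}$ vertices and a partition of $G-R$ into $k$ rooted forests with $O(n^{5/3})$ inner pairs.
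\end{lemma}
\begin{proof}
Put each vertex in $R$ with probability $L^3/k$. With high probability, $|R|=L^{O(1)}$ and every vertex of outdegree at least $k/2$ has at least $\lceil L^3/4\rceil$ out-neighbors in $R$. So the orientation of $G-R$ is $k'$-out, where $k'=k-\lceil L^3/4\rceil$.

Give each remaining vertex $k'$ \emph{slots}: its outgoing arcs, padded with dummies. Give every vertex and every dummy an independent uniform rank in $\{1,\dots,n\}$, and let an arc have the rank of its head. Bucket-sort the slots of each vertex by rank. Since $G$ is simple, the ranks in one list are independent. With high probability, every slot of rank $j$ therefore has position within $n^{0.6}$ of $jk'/n$.

Divide the positions into consecutive blocks of length $b=\lceil n^{2/3}\rceil$, the last possibly shorter. Shuffle every block of every list independently, and color each arc by its position. A vertex of rank $j$ can be entered only in colors within $2b$ of $jk'/n$. This gives $O(nb)$ inner pairs, and each vertex can lie on monochromatic cycles in only $O(1)$ blocks.

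Each color has outdegree at most one, so its cycles are directed and disjoint. From each cycle, uncolor a uniformly random arc. To bound the loss at a vertex $v$, fix the ranks and reveal the colors of a block one at a time. When $i$ positions remain, every vertex independently takes one of its $i$ remaining slots. For each $\ell$, the probability that $v$ lies on a cycle of length $\ell$ is at most $1/i$, since the last vertex must choose its only arc to $v$. So $v$ loses its arc with conditional probability at most $\sum_{\ell\le n}1/(i\ell)\le L/i$.

These bounds sum to $O(L^2)$ over the relevant blocks. By the Chernoff bound for adapted indicators, every vertex loses $O(L^2)$ outgoing arcs with high probability. The uncolored edges then form an $O(L^2)$-degenerate graph. A degeneracy ordering splits them into $O(L^2)$ rooted forests, for which we use the $k-k'$ spare colors. This adds $O(nL^2)$ inner pairs. Every step takes $O(n)$ time per vertex or per color.
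\end{proof}

\subsection{Reinserting the deleted vertices}

\begin{lemma}\label{lem:reinsert}
Given a $k$-out orientation with $n/L^{O(1)}\le k\le n$, in $O(n^2)$ time and with probability at least $0.98$, we can find a partition into $k$ forests or a violating set.
\end{lemma}
\begin{proof}
Start with the forests of Lemma~\ref{lem:initial}, and use their orientation as $D$ in Theorem~\ref{thm:flow}. We insert the vertices $r\in R$ one at a time, keeping every tree directed toward a root.

Among the vertices already present, put $g(v)=k-1$ for the neighbors of $r$ and $g(v)=k$ for the others. Apply Lemma~\ref{lem:lower}; this is one query with $K_0\le n$. If the source is not saturated, the resulting set $X$ has $|E_G(X\cup\{r\})|>k|X|$, and we return the violating set $X\cup\{r\}$.

Otherwise we reverse $O(n^{3/2})$ arcs, which makes $\Psi=O(n^{3/2})$, and apply Theorem~\ref{thm:recolor}. Every neighbor $v$ of $r$ is now a root in some color. Add $v\to r$ in that color. Different roots of one color belong to different trees, so no cycle forms.

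Putting all edges into dynamic trees could be too slow. Call an initial arc of color $c$ with tail $v$ \emph{dormant} if $(v,c)$ is not inner. We leave it out of the dynamic trees until an operation first names $v$ in color $c$, and link it just before that operation. Until then, $v$ is a leaf of that color and is not free in it. The arc lies on no path between other vertices, so omitting it changes no answer.

Initially $O(n^{5/3})$ arcs are not dormant. All insertions together use $n^{3/2}L^{O(1)}$ operations, so this bound continues to hold. Dormant arcs keep their initial direction. After each insertion, we can therefore read the directions of all other arcs in $\tO(n^{5/3})$ time and describe the next query by $O(n^{5/3})$ changes to $D$.

The $L^{O(1)}$ queries take $O(n^2)$ time by Theorem~\ref{thm:flow}. Initializing the records of Section~\ref{sec:recolor} takes $O(nk)$ time, and all dynamic-tree work takes $n^{5/3}L^{O(1)}$ time.
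\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By Propositions~\ref{prop:mcf} and~\ref{prop:sparse} and binary search, the problem can be solved in $\tO(n+m)$ time. So there is a constant $c_0$ for which the case $m\le n^2/L^{c_0}$ takes $O(n^2)$ time.

Otherwise $\rho=\rho(G)\ge m/n>n/L^{c_0}$. Apply Lemma~\ref{lem:orient}, and then Lemma~\ref{lem:reinsert} with $k=\rho$. If we obtain $\rho$ forests, the set from Lemma~\ref{lem:orient} shows that fewer are impossible. If we obtain a violating set, then $a(G)=\rho+1$, and Lemma~\ref{lem:reinsert} with $k=\rho+1$ gives the forests.

In either range of $m$, with probability at least $0.9$ we obtain in $O(n^2)$ time a partition into some number $k$ of forests and, if $k>1$, a violating set for $k-1$. Both can be checked in $O(n^2)$ time. We restart if the check fails or the time bound is exceeded. The output is always correct, and the expected number of attempts is constant.
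\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:peel}]
Compute the degeneracy $\kappa$ in linear time. It satisfies $\kappa/2<a(G)\le\kappa$. Repeatedly delete vertices of degree at most $\kappa/2$. At most $4m/a(G)$ vertices remain. The remaining graph contains a subgraph of minimum degree $\kappa$, so its arboricity exceeds $\kappa/2$. Apply Theorem~\ref{thm:main} to it. As in~\cite[Section~6]{GHJa}, restore the deleted vertices in reverse order, giving the edges of each one distinct colors. This creates no cycle and needs no new color.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:matching}]
Each problem is one query with $K_0\le n$. We check the flow and search its residual network in $O(n^2)$ time, restarting if necessary. The matching or the paths are read from the flow.
\end{proof}

\appendix

\section{Proof of the listing bound}\label{app:list}

We use two known results, in the forms given by Williams~\cite[Section~2]{Wil}.
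\begin{itemize}
\item A constant-depth circuit of size $s$ can be converted, in time $2^{\log^{O(1)}s}$, into a symmetric function of $2^{\log^{O(1)}s}$ conjunctions of literals~\cite{BT}.
\item Over a prime field of size $T^{O(1)}$, a bilinear algorithm multiplies a $T\times T^{0.17}$ matrix by a $T^{0.17}\times T$ matrix with $T^2\log^{O(1)}T$ operations~\cite{Cop}.
\end{itemize}
Williams combines them to evaluate a circuit on a product set. We apply his method to small tiles, so that table lookup removes the logarithmic overhead. Put $\Lambda=\lceil\log_2\log_2n\rceil$.

\begin{lemma}[Batch evaluation]\label{lem:batch}
Consider a constant-depth circuit of size $2^{\Lambda^{O(1)}}$ with $\Lambda^{O(1)}$ output bits, whose input has a left and a right part. Given $n_1\le n$ left parts and $n_2\le n$ right parts, we can evaluate it on all combinations in $O(n_1n_2)+n^{1+o(1)}$ time.
\end{lemma}
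\begin{proof}
Write each output bit as a symmetric function of $M=2^{\Lambda^{O(1)}}$ conjunctions, where we may assume $M\ge2^\Lambda$. Split each conjunction into its left and right literals. The bit is then a function of the inner product of two vectors in $\{0,1\}^M$, one for each part of the input. All these vectors can be computed in $n^{1+o(1)}$ time.

Divide both lists into tiles of $T=M^6$ items, padding if necessary. For a pair of tiles, compute all inner products modulo a prime between $M+1$ and $2M$, apply the symmetric functions, and concatenate the output bits. This is a fixed sequence of $T^2\Lambda^{O(1)}$ unary and binary operations on values of $\Lambda^{O(1)}$ bits. The sequence is the same for all pairs of tiles.

Run it on $\lfloor\sqrt{\log n}\rfloor$ pairs of tiles at once, with corresponding values packed into one word. A packed operand has $o(\log n)$ bits. Each operation is therefore one lookup in a table built in $n^{o(1)}$ time. The cost per combination is $\Lambda^{O(1)}/\sqrt{\log n}=o(1)$. Loading a pair of tiles takes $TM\Lambda^{O(1)}=o(T^2)$ time, and unpacking takes $O(1)$ per combination. Padding adds $n^{1+o(1)}$ time.
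\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:list}]
View $\mathcal R$ as a set of entries in an $n\times n$ matrix. Let $W$ be the least power of two with $W\ge L^{2c}$, and put $j=\log_2W+2=O(\Lambda)$. Add empty rows until their total number is divisible by $W$, and permute the rows at random.

For $g=W,W/2,\dots,1$, divide the rows into blocks of $g$. Consider the following function of a block and a column. If they share fewer than $j$ entries of $\mathcal R$, it returns the number and positions of these entries. Otherwise it reports \emph{overflow}. It has $O(\Lambda^2)$ output bits. By enumerating the sets of fewer than $j$ positions, we get a constant-depth circuit for it of size $2^{O(\Lambda^2)}$.

Use Lemma~\ref{lem:batch} to evaluate this circuit on all blocks and all unfinished columns. This costs $O(n/g)$ per column, plus $n^{1+o(1)}$. A column is \emph{finished} when at most a $1/W$ fraction of its blocks overflow. We then output its reported entries and test the entries of its overflowing blocks directly. All direct tests cost $O(n^2L^c/W)=O(n^2/L^c)$. No block overflows when $g=1$, so every column is eventually finished.

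Suppose a fraction $\alpha$ of a column belongs to $\mathcal R$. A block of size $g$ overflows with probability at most $(g\alpha)^j$. If $g\alpha\le1/2$, Markov's inequality shows that the column stays unfinished at size $g$ with probability at most $W(g\alpha)^j\le(g\alpha)^2$. It reaches a size $g<W$ only if it stays unfinished at size $2g$. Its expected cost is therefore
\[
  O\Bigl(\frac nW+\sum_{g}\frac ng\min\{1,(4g\alpha)^2\}\Bigr)=O\Bigl(\frac nW+\alpha n\Bigr).
\]
Summing over the columns gives $O(|\mathcal R|+n^2/L^c)$.
\end{proof}

\end{document}
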